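\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\uc}{\underline{c}}

\begin{document}

\title{Tight contact structures on a plumbed cycle with one arm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Simone's classification of the tight contact structures on the boundary of a plumbing whose graph is a cycle with one arm. We show that each such structure is a contact surgery on a ruling curve of a convex fiber in a torus bundle, so that the upper bound can be read from the classifications on toric annuli and solid tori. One computation with the twisted contact invariant then separates the structures with positive twisting and determines that twisting.
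\end{abstract}

\section{Introduction}\label{intro}

Tight contact structures on a plumbed 3-manifold are usually counted in two steps. Convex surface theory bounds their number from above. Legendrian surgery, together with an invariant that tells the resulting structures apart, bounds it from below. If the plumbing graph is a cycle, the manifold is a torus bundle, and the count is due to Giroux \cite{Gi1} and Honda \cite{Ho2}. Simone \cite{Si} settled the next case, a cycle with one arm. The purpose of this article is to give a simpler proof of his theorem.

Let $n\ge2$ and $m\ge1$. Take a cycle with weights $-a_1,\dots,-a_n$, and join its first vertex to the first vertex of a chain with weights $-z_1,\dots,-z_m$. Give one edge of the cycle the sign $\pm$ and all other edges the sign $+$. Let $X_\pm$ be the corresponding plumbing of disk bundles over spheres, let $Y_\pm=\partial X_\pm$, and let $C_\pm$ be the torus bundle given by the cycle alone. An edge of the cycle gives a nonseparating torus $T\subset Y_\pm$. The \textit{twisting} of a tight contact structure on $Y_\pm$ is the supremum of the numbers $j\pi$, $j\in\Z^+$, that occur as the $I$-twisting of a toric annulus parallel to $T$. If none occurs, the structure is \textit{minimally twisting}. Call $k\in\Z^+$ \textit{admissible} if it is even in the case of $Y_+$ and odd in the case of $Y_-$, and set
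$$N_0=\prod_{i=1}^n(a_i-1)\prod_{j=1}^m(z_j-1),\qquad N_1=z_1\prod_{j=2}^m(z_j-1).$$

\begin{thm}[Simone \cite{Si}]\label{main}
Suppose that all $a_i,z_j\ge2$ and that $a_1\ge3$. The following is a complete list of the isotopy classes of tight contact structures on $Y_\pm$.
\begin{itemize}
\item There are exactly $N_0$ minimally twisting structures. They are Stein fillable.
\item For each admissible $k$ there are exactly $N_1$ structures with twisting $k\pi$. They are weakly fillable.
\end{itemize}
The structures without Giroux torsion are those that are minimally twisting or have twisting $\pi$. Thus there are $N_0$ of them on $Y_+$ and $N_0+N_1$ on $Y_-$. If $(a_1,\dots,a_n)$ is embeddable in the sense of \cite{GL}, then the structures on $Y_-$ with twisting $\pi$ are also Stein fillable.
\end{thm}

In \cite{Si} the upper bound is found by cutting along an arbitrary convex torus and improving it by bypass attachments, with a separate argument for each range of slopes. The structures with positive twisting are then overcounted, and the excess is removed by shuffling basic slices. Shah and Simone \cite{SS} treat other graphs by similar methods.

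We instead regard $Y_\pm$ as a surgery on a knot in $C_\pm$ and move the knot. Two observations do the work. First, if one starts from a Legendrian Seifert fiber of maximal twisting number, the analysis of slopes reduces to one inequality (Proposition \ref{thicken}). Second, when this twisting number is $0$, the surgery knot and the rulings on its two sides are three stabilizations of one Legendrian knot, so two of them have the same sign. This lets us slide the surgery knot onto a convex torus of slope $-1$ (Proposition \ref{model}). The number $N_1$ then appears as the number of tight structures on a solid torus, and nothing has to be paired off. The argument treats $Y_+$ and $Y_-$ together and uses no diagrams.

\begin{remark}
The ideas of maximizing the twisting number and of refilling the singular fiber come from Honda \cite{Ho2} and Ghiggini \cite{Gh}. The end of the proof of Proposition \ref{stein} also follows \cite{Gh}. Our sign argument takes the place of \cite[Lemma 4.13]{GS}, which is used in \cite{Si} and \cite{SS}. For fixed $k$, our lower bound is Plamenevskaya's argument \cite{Pl} as adapted by Wu \cite{Wu} and Simone \cite{Si}.

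In \cite{Si} the twisting of the examples is read off from their construction. Since twisting is a supremum, longer toric annuli must also be excluded. We do this with a theorem from the preprint \cite{GH} of Ghiggini and Honda, which is needed for nothing else. The idea of combining it with Legendrian surgery appears in \cite{GV}.
\end{remark}

Section \ref{invt} recalls the twisted contact invariant, Section \ref{surgery} constructs the examples with positive twisting, and Section \ref{cst} collects facts about convex tori. Theorem \ref{main} is proved in Section \ref{proof}. Contact structures are positive and cooriented, and we write $X$, $Y$, $C$ for $X_\pm$, $Y_\pm$, $C_\pm$.

\section{The contact invariant with twisted coefficients}\label{invt}

In this section every 3-manifold $M$ is closed and has $H_2(M;\Z)\cong\Z$, with generator $[T]$. The twisted Floer homology $\underline{\widehat{HF}}(-M)$ is then a module over $\Z[H_2(M)]=\Z[t^{\pm1}]$. A contact structure $\xi$ determines an element $\uc(\xi)$ of this module, which is an isotopy invariant up to units. We write $\doteq$ for equality up to units.

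\begin{thm}[{\cite[Theorem 4.2]{OS}}]\label{os}
Let $\omega$ be the symplectic form of a weak filling of $(M,\xi)$. After the change of coefficients $\Z[H_2(M)]\to\Z[\R]$ given by integrating $\omega$, the element $\uc(\xi)$ is nonzero and nontorsion over $\Z[\R]$.
\end{thm}

\begin{thm}[{\cite[Theorem 3.6 and Lemma 3.8]{GV}}]\label{gv}
Let $W$ be a 2-handle cobordism from $M$ to $M'$ such that $H_2(M)$ and $H_2(M')$ inject into $H_2(W)$ with the same image. Each spin$^c$ structure $\mathfrak s$ on $W$ induces a $\Z[t^{\pm1}]$-linear map $F_{\mathfrak s}\colon\underline{\widehat{HF}}(-M')\to\underline{\widehat{HF}}(-M)$. If $W$ is the trace of a Legendrian surgery from $\xi$ to $\xi'$, then $F_{\mathfrak s}(\uc(\xi'))\doteq\uc(\xi)$ for the canonical spin$^c$ structure of the surgery, and $F_{\mathfrak s}(\uc(\xi'))=0$ for all others.
\end{thm}

\begin{thm}[{\cite[Theorem 2]{GH}}]\label{gh}
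If $\xi'$ is obtained from $\xi$ by inserting a full $2\pi$ twist along a pre-Lagrangian torus in the class $[T]$, then $\uc(\xi')\doteq(t-1)\uc(\xi)$.
\end{thm}

\section{Legendrian surgery in $C_\pm$}\label{surgery}

Using negative continued fractions, write $p/q=[a_1,\dots,a_n]$, $p'/q'=[a_1,\dots,a_{n-1}]$ and $\rho=[z_1,\dots,z_m]>1$. Then $p'q-pq'=1$ and $0<q'<q$, and $p>2q$ because $a_1\ge3$. By \cite{Ne},
$$C=T^2\times\R\,\big/\,(\mathbf x,h)\sim(\pm B\mathbf x,h+1),\qquad B=\begin{pmatrix}-q'&-q\\ p'&p\end{pmatrix}.$$
We call the slope $\infty$ \textit{vertical}. The manifold $Y$ is the result of $(-\rho)$-surgery on a vertical curve $\gamma\subset T^2\times\{0\}$, framed by this torus. The action of $B$ on slopes satisfies
\begin{equation}\label{slopes}
B(\infty)=-\frac pq\ <\ B(-1)=-\frac{p-p'}{q-q'}=-[a_1,\dots,a_{n-1},a_n-1]\ \le\ -2.
\end{equation}

Let $\RR$ be $T^2\times\R$ with the contact form $\sin\phi\,dx+\cos\phi\,dy$. The torus at level $\phi$ is pre-Lagrangian, with leaves in the direction $e(\phi)=(\cos\phi,-\sin\phi)$. Since $B$ has positive eigenvalues, there is a unique $\beta(\phi)\in(\phi-\pi,\phi+\pi)$ such that $e(\beta(\phi))$ is a positive multiple of $Be(\phi)$. The vectors $B(0,1)$ and $B(-1,1)$ lie in the second quadrant. So by \eqref{slopes}, $\beta(\phi)<\phi$ if $e(\phi)$ is vertical, and $\beta(\phi)>\phi$ if $e(\phi)$ has slope $-1$.

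For admissible $k$, the map $(\mathbf x,\phi)\mapsto(\pm B\mathbf x,\beta(\phi)+k\pi)$ preserves the cooriented contact structure of $\RR$. The quotient is a contact structure $\zeta_k$ on $C$. We let the level $\phi=\pi/2$ correspond to $h=0$, so that $\gamma$ is Legendrian with twisting number $\tw(\gamma)=0$.

\begin{thm}[\cite{DG}, \cite{GL}]\label{fill}
Each $(C,\zeta_k)$ is weakly fillable. If $(a_1,\dots,a_n)$ is embeddable, then $(C_-,\zeta_1)$, the universally tight structure without Giroux torsion, is Stein fillable.
\end{thm}

A \textit{contact surgery} on a Legendrian knot $K$ replaces a standard neighborhood of $K$ by a tight solid torus. Standard neighborhoods with the same boundary foliation are contact isotopic, so the neighborhood can be taken arbitrarily thin.

\begin{thm}[\cite{Ho1}, \cite{DG}, \cite{DGS}]\label{dgs}
Let $b_1\ge1$ and $b_2,\dots,b_m\ge2$. For the surgery coefficient $-[b_1,\dots,b_m]$ relative to the contact framing, there are $b_1(b_2-1)\cdots(b_m-1)$ choices of tight solid torus. They are given by Legendrian surgery on Legendrian realizations, with pairwise different vectors of rotation numbers, of a single framed link in the neighborhood of $K$.
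\end{thm}

So a Legendrian representative of $\gamma$ has $(z_1-1)\cdots(z_m-1)$ contact surgeries that yield $Y$ if $\tw=-1$, and $N_1$ of them if $\tw=0$. We denote the surgeries on $\gamma\subset(C,\zeta_k)$ by $\xi_{k,\sigma}$, where $1\le\sigma\le N_1$.

\section{Results from convex surface theory}\label{cst}

We use flexibility, bypasses, edge rounding and basic slices as in \cite{Ho1}. A \textit{layer} is a toric annulus with convex boundary, and a convex torus is \textit{minimal} if it has two dividing curves. In a tight layer the slope turns clockwise, that is, decreases, from the left end to the right end. The total angle is the \textit{$I$-twisting}, and it is additive under cutting. We write $\RR[\phi_0,\phi_1]$ for $T^2\times[\phi_0,\phi_1]\subset\RR$ with its boundary perturbed to be minimal convex. Layers are compared up to isotopy relative to the boundary.

\begin{thm}[\cite{Gi1}, \cite{Ho1}]\label{layers}\leavevmode
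\begin{enumerate}[label=(\alph*)]
\item A tight layer with positive $I$-twisting contains a minimal convex torus at every rational slope along the way, including the two end slopes. In a tight solid torus the same holds for the slopes from the meridian, excluded, to the boundary slope. No boundary parallel convex torus in it has meridional slope.
\item There are $(a_1-1)\cdots(a_n-1)$ tight layers with $I$-twisting less than $\pi$ and minimal ends of slopes $-1$ and $-[a_1,\dots,a_{n-1},a_n-1]$.
\item A basic slice, or a tight layer with minimal ends and $I$-twisting at least $\pi$, is one of the two layers $\RR[\phi_0,\phi_1]$ and $\RR[\phi_0+\pi,\phi_1+\pi]$ with the same slopes and $I$-twisting.
\item If $\phi_1-\phi_0\ge\pi$, then attaching a basic slice $\RR[\phi_1+\pi,\phi_2+\pi]$ to the right end of $\RR[\phi_0,\phi_1]$ gives an overtwisted layer.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{Gi2}, \cite{Ho2}]\label{invariant}
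Let $P$ be a pair of pants. A tight contact structure on $P\times S^1$ whose boundary tori are minimal, with dividing curves parallel to $S^1$, is isotopic to an $S^1$-invariant one.
\end{thm}

In an $S^1$-invariant structure, the Legendrian circles are those over the dividing set of the base. The torus over a closed curve that crosses the dividing set twice is minimal convex, and its Legendrian divides lie over the crossings.

We also recall two facts about framed Legendrian knots from \cite{EH1}. If $\tw(L)=0$, the regions between a standard neighborhood of $L$ and standard neighborhoods of its two stabilizations are the two basic slices with those slopes. If $\tw(K)=-1$, then $K$ is Legendrian isotopic to the rulings parallel to the framing on the boundary of its standard neighborhood. The next lemma is of the same kind and is also well known.

\begin{lem}\label{slide}
Consider a tight layer with minimal ends and $I$-twisting less than $\pi$. Suppose one end has integer slope, and let $K$ be a vertical ruling on it.
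\begin{enumerate}[label=(\alph*)]
\item If the other end has integer slope and the slope $\infty$ does not occur in between, then $K$ is Legendrian isotopic to a vertical ruling on the other end.
\item If the other end has slope $\infty$, then its two Legendrian divides are Legendrian isotopic in the layer, and $K$ is a stabilization of them.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Join the two rulings by a convex annulus. A boundary parallel dividing arc would give a bypass, and so a torus of slope $\infty$. Hence both dividing arcs run across the annulus, and by flexibility it can be foliated by Legendrian circles.

(b) The layer is a basic slice. Both basic slices with these slopes arise by attaching a bypass along $K$, and the bypass destabilizes $K$ to a divide of the new torus. Both are also pieces of $\RR$, in which the two divides cobound an annulus of a pre-Lagrangian torus.
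\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Decomposing $Y_\pm$}

Take $T=T^2\times\{\frac12\}$. Cutting $Y$ along $T$ gives a Seifert fibered space over the annulus, with one singular fiber and with vertical regular fibers. The fibrations on the two sides of $T$ do not match. So $T$ is the JSJ torus of $Y$, and every incompressible torus in $Y$ is isotopic to it.

Fix a tight contact structure $\xi$ on $Y$. A \textit{vertical Legendrian} is a Legendrian knot isotopic to a regular Seifert fiber, and its twisting number is measured against the fibration. The letter $V$ always denotes a solid torus neighborhood of the singular fiber with convex boundary. A convex torus parallel to $\partial V$ has \textit{coefficient} $c/b$ if its dividing curves are parallel to $c\mu+b\lambda$, where $\mu$ and $\lambda$ are the meridian and longitude of $\gamma$. Coefficients increase outward, starting from the meridian $-\rho$ of $V$.

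A convex torus $S$ isotopic to $T$ has two slopes $s_\pm(S)$, read in the coordinates at the heights $h=\pm\frac12$, and $s_+=B(s_-)$. Let $2\tau_\pm(S)$ be the geometric intersection number of its dividing set with a vertical curve in these coordinates. For either sign, $S$ can be perturbed to contain a vertical Legendrian with $\tw=-\tau_\pm(S)$.

\begin{lem}\label{arith}
If $0<\tau_-(S)\le\tau_+(S)$, then $s_+(S)\le-2$. If $0<\tau_+(S)\le\tau_-(S)$, then $s_-(S)\ge-1$.
\end{lem}

\begin{proof}
The first rows of $B^{-1}$ and $B$ give $\tau_-=\tau_+|p+qs_+|$ and $\tau_+=\tau_-|q'+qs_-|$. So $s_+\le-(p-1)/q\le-2$ in the first case, and $s_-\ge-(q'+1)/q\ge-1$ in the second.
\end{proof}

Call a convex annulus between vertical rulings \textit{straight} if all its dividing curves run from one boundary component to the other. Suppose that $S_-$, $\partial V$ and $S_+$ bound a copy of $P\times S^1$, with $S_-$ to the left of $V$ and $S_+$ to the right. Suppose also that two of these tori are joined by a straight annulus with $2\tau$ dividing arcs, and that the third is obtained by cutting along it and rounding the edges. Then all three have vertical rulings with $\tw=-\tau$. Write the coefficient of $\partial V$ as $-\tau/b$. In edge rounding the slopes add and the four corners together contribute $1/\tau$ \cite[Lemma 3.11]{Ho1}, which in our coordinates reads
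\begin{equation}\label{round}
s_-(S_-)-s_+(S_+)=\frac{b-1}{\tau}.
\end{equation}

A \textit{pair} $(\zeta,K)$ is a contact structure $\zeta$ on $C$ for which $K=\gamma$ is Legendrian. We identify a stabilization of $K$ with $\gamma$ by an isotopy near $\gamma$. The pair \textit{presents} $\xi$ if $\xi$ is isotopic to a contact surgery on $K$. If $\partial V$ is minimal with integer coefficient $c$, then replacing $V$ by a standard neighborhood with meridian $\mu$ gives a presentation with $\tw(K)=c$. We do not know in advance that $\zeta$ is tight. However, the surgery can be done arbitrarily close to $K$, so $C\setminus K$ is tight and its compact subsets may be viewed in $(Y,\xi)$.

From now on a \textit{fiber} is a torus in $C$ isotopic to $T^2\times\{0\}$. Let $F$ be a convex fiber with tight complement and with dividing curves parallel to $e(\phi)$. The layer $C\setminus F$ has $I$-twisting
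$$\beta(\phi)-\phi+k\pi$$
for some integer $k$, which we call the \textit{index} of $F$. By additivity, disjoint convex fibers with tight complements have the same index.

Call a pair \textit{normal} if $K$ is Legendrian isotopic to a vertical ruling of a minimal convex fiber $F$ of slope $-1$. An ambient contact isotopy moves such a fiber so that it contains $K$. In particular, $C\setminus F$ is tight if the pair presents $\xi$.

\begin{lem}\label{normal}
Normal pairs with the same layer $C\setminus F$ present the same contact structures on $Y$.
\end{lem}

\begin{proof}
Move $F$ so that $K$ is one of its rulings. Then $F$ meets the exterior of $\gamma$ in an essential annulus. This annulus can be made vertical in the JSJ piece $P\times S^1$, where it lies over the unique essential arc with both ends on the boundary circle around $\gamma$. So an isotopy of $C$ preserving $\gamma$ takes $F$ to $T^2\times\{0\}$, and a further one gives it a fixed characteristic foliation. After this, $\zeta$ is determined by the layer $C\setminus F$. Isotopies of $C$ that preserve $\gamma$ induce isotopies of $Y$.
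\end{proof}

\subsection{The upper bound}

\begin{prop}\label{thicken}
The structure $\xi$ has a presentation with $\tw(K)=-1$.
\end{prop}

\begin{proof}
Let $-\tau$ be the largest nonpositive twisting number of a vertical Legendrian. Take two parallel vertical Legendrians with this twisting number, and pass disjoint convex tori $\partial V$ and $S_+$ through them, with $S_+$ isotopic to $T$ and to the right of $V$. By maximality, $\tau_+(S_+)=\tau$ and the dividing set of $\partial V$ has class $2(-\tau\mu+b\lambda)$ for some $b\in\Z$. If $-\tau/b\notin(-\rho,-1)$, then $V$ contains a minimal torus with coefficient $-1$ by Theorem \ref{layers}(a), and we are done.

Otherwise $0<b<\tau$. Then $\tau\ge2$, so no minimal torus isotopic to $T$ has an integer slope $s_+$ or $s_-$. A convex annulus between vertical rulings of $\partial V$ and $S_+$ is straight, since a bypass would raise the twisting number. Edge rounding gives a torus $S_-$ with $\tau_-(S_-)=\tau$. Because $\tau$ is the least possible value of $\tau_\pm$, Lemma \ref{arith} gives
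$$s_+(S_-)\le-2\qquad\text{and}\qquad s_-(S_+)\ge-1.$$
In the layer that runs from $S_+$ rightward to $S_-$, both slopes decrease, and by Theorem \ref{layers}(a) neither can reach or leave an integer. Hence $s_+(S_+)\le-2$ and $s_-(S_-)\ge-1$. So the left side of \eqref{round} is at least $1$, while the right side is less than $1$. This is a contradiction.
\end{proof}

\begin{prop}\label{minimal}
Up to isotopy, at most $N_0$ tight contact structures on $Y$ have no vertical Legendrian with $\tw=0$.
\end{prop}

\begin{proof}
Take a presentation with $\tw(K)=-1$ and a convex fiber $F\supset K$. The dividing set of $F$ meets $K$ twice. The two push-offs of $F$ lie in $Y$, so the dividing curves are essential and not vertical. Thus $F$ is minimal with an integer slope $i$, and we may take $K$ to be a ruling.

Lemma \ref{arith}, applied to the push-offs, gives $B(i)\le-2$ and $B^{-1}(i)\ge-1$. To the right of $F$ the slope runs from $i$ to $B(i)$, and to its left it runs from $B^{-1}(i)$ to $i$. So there is a minimal fiber of slope $-1$ on the right if $i>-1$, and on the left if $i<-1$. By Lemma \ref{slide}(a) the pair is normal, and we may assume $i=-1$. The layer $C\setminus F$ has slopes $-1$ and $B(-1)$. Its $I$-twisting is less than $\pi$, since it avoids the slope $\infty$. There are $\prod(a_i-1)$ such layers by Theorem \ref{layers}(b), and there are $\prod(z_j-1)$ surgeries on $K$. Now apply Lemma \ref{normal}.
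\end{proof}

\begin{lem}\label{divide}
Suppose $\xi$ has a vertical Legendrian with $\tw=0$. Then it has a presentation $(\zeta,L)$ in which $L$ is a Legendrian divide of a minimal convex fiber $F$ of index $k\ge1$. If $\xi$ contains a layer parallel to $T$ with $I$-twisting $j\pi$, $j\in\Z^+$, we can arrange that $k\ge j$.
\end{lem}

\begin{proof}
If a layer is given, cut it where $s_+$ first equals $\infty$ and let $\Lambda$ be the right-hand part. Then $\Lambda$ has $I$-twisting greater than $(j-1)\pi$, and its complement contains a vertical Legendrian with $\tw=0$. If no layer is given, let $\Lambda$ be empty and $j=1$.

Take three parallel vertical Legendrians with $\tw=0$ outside $\Lambda$. Pass convex tori $S_-$, $\partial V$, $S_+$ through them that bound a copy of $P\times S^1$ disjoint from $\Lambda$. All three have dividing curves parallel to $S^1$. The layer from $S_+$ to $S_-$ contains $\Lambda$ and has different end slopes $\infty$ and $B(\infty)$, so its $I$-twisting exceeds $(j-1)\pi$. By Theorem \ref{layers}(a) we can make the three tori minimal without changing this $I$-twisting. Let $(\zeta,L)$ be the presentation given by $V$.

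By Theorem \ref{invariant}, the part of $C$ between $S_-$ and $S_+$ that contains $L$ is $S^1$-invariant over an annulus. Each boundary circle meets the dividing set twice, and $L$ lies over a point $o$ of a dividing curve $g$. Suppose $g$ were a contractible circle. Surround it by a slightly larger circle, and push a finger of this circle across another dividing curve. Between $\partial V$ and the resulting torus, the base has one boundary parallel dividing arc at each end. This is a layer with $I$-twisting $\pi$ around $V$, which contradicts Theorem \ref{layers}(a).

So $g$ is an essential circle or an arc. In the first case, perturb $g$. In the second, take a circle close to a boundary component on which $g$ ends, and slide a crossing along $g$ to $o$. Either way we obtain an essential circle that crosses the dividing set exactly twice, once at $o$. Let $F$ be the torus over it. The layer $C\setminus F$ contains the layer from $S_+$ to $S_-$. Since $F$ has vertical slope, $\beta(\phi)<\phi$, and so $k\pi>(j-1)\pi$.
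\end{proof}

\begin{prop}\label{model}
In the situation of Lemma \ref{divide}, the index $k$ is admissible and $\xi$ is isotopic to $\xi_{k,\sigma}$ for some $\sigma$. Moreover, $\xi$ contains a copy of $T^2\times[\phi,\phi+k\pi]\subset\RR$ parallel to $T$.
\end{prop}

\begin{proof}
Perform the surgery in a thin neighborhood of $L$. Let $V$ be the new solid torus, and let $Q$ be what remains of an invariant neighborhood of $F$. Then $Q$ is $S^1$-invariant over a pair of pants with one dividing arc between each two boundary circles. The circles over such an arc form a Legendrian isotopy between divides of two boundary tori.

The slope in $C\setminus F$ runs from $\infty$ to $B(\infty)$, so by \eqref{slopes} it passes $-1$ and later $B(-1)$. Hence there are disjoint basic slices $\Delta_+$ and $\Delta_-$, adjacent to $Q$ on the right and left, whose far ends $S_\pm$ satisfy $s_\pm(S_\pm)=-1$. A third basic slice $\Delta_0\subset V$ joins $\partial V$ to a torus $S_0$ with coefficient $-1$. Orient all vertical curves by the $S^1$-action. By Lemma \ref{slide}(b), a vertical ruling $K_i$ of $S_i$ is a stabilization of the divides at the other end of $\Delta_i$. Two of these three stabilizations have the same sign. So for some $i\ne i'$, the knots $K_i$ and $K_{i'}$ are Legendrian isotopic in $\Delta_i\cup Q\cup\Delta_{i'}$.

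Suppose these knots are $K_+$ and $K_-$. Consider $\Delta_+\cup Q\cup\Delta_-$ on its own, and cap off $S_-$ with a standard neighborhood $N$ of a knot with $\tw=-1$, framed by the vertical rulings. The core of $N$ is Legendrian isotopic to $K_-$, hence to $K_+$. So a contact isotopy fixed near the boundary carries $N$ to a thin standard neighborhood of a ruling on a parallel copy of $S_+$. Inside the invariant collar of $S_+$, the boundary of this neighborhood is joined to $S_+$ by a straight annulus. Undoing the isotopy gives a straight annulus from $S_-$ to $S_+$ that misses $V$. By \eqref{round}, edge rounding now yields a solid torus that contains $V$ and has coefficient $-1$. On the way out from $\partial V$, the coefficient increases from $0$ through $\infty$ to $-1$, so it passes the meridian $-\rho$. This contradicts Theorem \ref{layers}(a).

Therefore $K_0$ is Legendrian isotopic to $K_+$ or to $K_-$. The slice $\Delta_0$ is the region between standard neighborhoods of $L$ and of a stabilization $K$ of $L$. So $(\zeta,K)$ also presents $\xi$, and $K$ is Legendrian isotopic to $K_0$. This pair is normal, with fiber $F'=S_+$ or $S_-$. As $F'$ is disjoint from $F$, it has index $k$. By Theorem \ref{layers}(c),
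$$C\setminus F'=\RR[\phi_0,\beta(\phi_0)+k\pi],\qquad \phi_0\in\{\tfrac\pi4,\tfrac{5\pi}4\}.$$
Since $\beta(\phi_0)>\phi_0$, this proves the last assertion.

Let $\RR[\phi_0,\phi_1]$ be the initial basic slice from slope $-1$ to slope $-2$. By \eqref{slopes}, $\phi_1\le\beta(\phi_0)$. By Lemma \ref{slide}(a) we can slide $K$ to the right end of this slice, so cutting $C$ there also gives a tight layer. That layer consists of $\RR[\phi_1,\beta(\phi_0)+k\pi]$ followed by the image of the slice under the monodromy. This image is $\RR[\beta(\phi_0)+k'\pi,\beta(\phi_1)+k'\pi]$ for any admissible $k'$. By Theorem \ref{layers}(d), $k\equiv k'\pmod 2$, so $k$ is admissible.

Finally, perturb the fiber $\phi=\phi_0$ of $(C,\zeta_k)$ to be minimal convex. Its complement is the same layer as $C\setminus F'$. A basic slice separates it from the fiber $\phi=\pi/2$, so by Lemma \ref{slide}(b) its vertical ruling is a stabilization $K'$ of $\gamma$. By Lemma \ref{normal}, the pair $(\zeta_k,K')$ presents $\xi$. Since $K'$ lies in a standard neighborhood of $\gamma$, the structure $\xi$ is a contact surgery on $\gamma\subset(C,\zeta_k)$.
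\end{proof}

\subsection{The lower bound}

\begin{prop}\label{stein}
There are $N_0$ pairwise nonisotopic Stein fillable contact structures on $Y$ that have no vertical Legendrian with $\tw=0$.
\end{prop}

\begin{proof}
Plumb cotangent disk bundles of $S^2$ according to the signed graph. This gives a Stein domain with one 2-handle for each vertex and with all weights equal to $-2$. To change a weight to $-w$, stabilize the attaching circle $w-2$ times. The $w-1$ choices of rotation number give different values of $c_1$ on the corresponding sphere \cite[Proposition 2.3]{Go}. We obtain $N_0$ Stein structures on $X$ with different first Chern classes, and such structures induce nonisotopic contact structures on the boundary \cite[Theorem 1.2]{LM1}.

A regular Seifert fiber bounds a disk fiber of the bundle with weight $-a_1$, and this disk induces the fibration framing. Attaching a Stein handle along a vertical Legendrian with $\tw=0$ would therefore produce an embedded sphere of square $-1$. Stein surfaces contain no such sphere \cite{LM2}.
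\end{proof}

\begin{prop}\label{distinct}
The structures $\xi_{k,\sigma}$, for $k$ admissible and $1\le\sigma\le N_1$, are weakly fillable and pairwise nonisotopic. If $(a_1,\dots,a_n)$ is embeddable, then the structures $\xi_{1,\sigma}$ on $Y_-$ are Stein fillable.
\end{prop}

\begin{proof}
Legendrian surgery preserves weak fillability \cite{EH2} and Stein fillability \cite{El}. So the statements on fillings follow from Theorems \ref{fill} and \ref{dgs}.

All the surgeries have the same smooth trace $W$. Let $\mathfrak s_{k,\sigma}$ be their canonical spin$^c$ structures. The plumbings bounded by $C$ and $Y$ are negative definite, so $H_2(C)$ and $H_2(Y)$ are both generated by $[T]$, and Theorem \ref{gv} applies to $W$. By Theorem \ref{gh}, $\uc(\zeta_{k+2})\doteq(t-1)\uc(\zeta_k)$. Apply Theorem \ref{os} to a weak filling of $\zeta_{k+2}$. The change of coefficients cannot kill $t-1$, so it is injective. It follows that $\uc(\zeta_{k+2})$ is nontorsion, and hence so is $\uc(\zeta_k)$.

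Now suppose that $\xi_{k,\sigma}$ and $\xi_{k',\sigma'}$ are isotopic, with $k\le k'$. The map $F_{\mathfrak s_{k,\sigma}}$ sends their common invariant to $\uc(\zeta_k)\ne0$. By Theorem \ref{gv}, $\mathfrak s_{k,\sigma}=\mathfrak s_{k',\sigma'}$ and
$$\uc(\zeta_k)\doteq\uc(\zeta_{k'})\doteq(t-1)^{(k'-k)/2}\,\uc(\zeta_k).$$
Since $\uc(\zeta_k)$ is nontorsion, $k=k'$. The class $c_1(\mathfrak s_{k,\sigma})-c_1(\mathfrak s_{k,\sigma'})$ is represented by the cocycle whose value on each 2-handle is the difference of the two rotation numbers \cite{Go}, \cite{Wu}. The attaching circles are rationally nullhomologous in $C$, so this class vanishes only if the cocycle does. Hence $\sigma=\sigma'$ by Theorem \ref{dgs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{minimal} and \ref{stein}, exactly $N_0$ tight structures have no vertical Legendrian with $\tw=0$, and they are Stein fillable. They are minimally twisting, because a layer parallel to $T$ with $I$-twisting at least $\pi$ contains a vertical Legendrian divide.

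By Proposition \ref{model}, every other tight structure is one of the $\xi_{k,\sigma}$. Conversely, these structures are tight and distinct by Proposition \ref{distinct}, and each contains a vertical Legendrian with $\tw=0$, namely a leaf parallel to $\gamma$. Since they are distinct, any application of Lemma \ref{divide} and Proposition \ref{model} to $\xi_{k,\sigma}$ must return the index $k$. So $\xi_{k,\sigma}$ contains a layer parallel to $T$ with $I$-twisting $k\pi$, and none with $I$-twisting $j\pi$ for $j>k$. Its twisting is therefore $k\pi$. Proposition \ref{distinct} gives the required fillings.

If $k\ge2$, then $\xi_{k,\sigma}$ has Giroux torsion by Proposition \ref{model}. Conversely, a Giroux torsion domain contains pre-Lagrangian tori of every slope. In a tight manifold it is thus incompressible, as otherwise a closed leaf would bound an overtwisted disk. So in $Y$ it is parallel to $T$, and the twisting is at least $2\pi$.
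\end{proof}

\end{document}
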